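\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\NN}{\mathsf{N}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bl}{{\boldsymbol\ell}}
\newcommand{\nV}{\|V\|_{L^1}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\epsilon}{\varepsilon}

\title{Sharp counting theorems for a one-dimensional\\ Dirac operator pencil}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We count the coupling constants $\gamma$ for which a one-dimensional Dirac operator with potential $\gamma V$ has a square integrable zero mode, a problem studied by Elton, Levitin and Polterovich. For every real integrable $V$, of any sign, the strip $|\Re\gamma|\le R$ contains at most $4\nV R/\pi$ eigenvalues. This bound is optimal, and the number of eigenvalues is asymptotic to $2\nV R/\pi$. We compute the density of the real eigenvalues for potentials with any finite number of gaps and rationally independent integrals between them, and give further criteria for compactly supported potentials. In general this density does not exist, even for $V\in C_0^\infty$. For compactly supported potentials with one gap we determine exactly when this can happen.
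\end{abstract}

\section{Introduction and main results}

\subsection{Statement of the problem}
Fix $k>0$ and a non-zero real potential $V\in L^1(\R)$. We study the system
\begin{equation}\label{eq:ode}
\psi_1'=(k-\gamma V)\psi_2,\qquad \psi_2'=(k+\gamma V)\psi_1,
\end{equation}
which is the equation $\mathrm T_{\gamma V}\psi=0$ for the Dirac operator
\[
\mathrm T_V=\begin{pmatrix}V+k&-d/dx\\ d/dx&V-k\end{pmatrix}.
\]
Let $\Sigma_V$ be the set of $\gamma\in\C$ for which \eqref{eq:ode} has a non-trivial solution in $L^2(\R)$. We call these points \emph{eigenvalues}. The \emph{multiplicity} of an eigenvalue is the algebraic one: the greatest length $m$ of a chain of locally absolutely continuous $L^2$ functions $\psi^{(0)}\neq0,\dots,\psi^{(m-1)}$ with $\mathrm T_{\gamma V}\psi^{(j)}+V\psi^{(j-1)}=0$, where $\psi^{(-1)}=0$. Real eigenvalues describe confined zero modes of graphene waveguides \cite{HRP}, and we put
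\[
N_V(R)=\#(\Sigma_V\cap[0,R]).
\]

For a class $\mathbb V_1\subset L^1\cap L^2_{\rm loc}$ of potentials, Elton, Levitin and Polterovich \cite{ELP} proved that the disc $|\gamma|\le R$ contains at most $(4e/\pi)\nV R$ eigenvalues, and at most $(2e/\pi)\nV R+o(R)$ as $R\to\infty$. They found the asymptotics of $N_V$ for single-signed potentials, and for compactly supported potentials of bounded variation with no gap or one gap. In the last case the answer depends on arithmetic, and certain parameter values are excluded. We replace both of their constants by the optimal ones, treat any number of gaps, and settle the excluded values.

\subsection{Basic results}
In this subsection eigenvalues are counted with multiplicity. The spectrum is symmetric about $0$ and does not meet the imaginary axis. Let $\gamma_1,\gamma_2,\dots$ be the eigenvalues in the right half-plane, ordered by real part.

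\begin{theorem}\label{thm:bound}
For every $R\ge0$,
\[
\#\{\gamma\in\Sigma_V:|\Re\gamma|\le R\}\le\frac4\pi\nV R .
\]
Moreover, for every $n\ge1$,
\begin{equation}\label{eq:liyau}
\Re\gamma_1+\dots+\Re\gamma_n\ge\frac{\pi n^2}{2\nV},\qquad \Re\gamma_n\ge\frac{\pi n}{2\nV}.
\end{equation}
Both bounds in \eqref{eq:liyau} are optimal for each $n$. The constant $4/\pi$ cannot be reduced even if the strip is replaced by the disc $|\gamma|\le R$.
\end{theorem}

The whole spectrum obeys a Weyl law, which is insensitive to signs, gaps and arithmetic.

\begin{theorem}\label{thm:weyl}
As $R\to\infty$, each of the sets $\{|\gamma|\le R\}$ and $\{|\Re\gamma|\le R\}$ contains
\[
\frac2\pi\nV R+o(R)
\]
eigenvalues. For any $\delta>0$, all but $o(R)$ of them satisfy $|\Im\gamma|\le\delta|\Re\gamma|$.
\end{theorem}

In particular $\Sigma_V$ is always infinite. Together with the lower bound \cite[Theorem 1.4]{ELP} we obtain, for $V\in\mathbb V_1$,
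\begin{equation}\label{eq:range}
\frac1\pi\Bigl|\int_\R V\Bigr|\le\liminf_{R\to\infty}\frac{N_V(R)}R\le\limsup_{R\to\infty}\frac{N_V(R)}R\le\frac1\pi\nV .
\end{equation}

\subsection{Potentials with finitely many gaps}
We say that $V$ \emph{has $n$ gaps} if the convex hull of its support is a union of consecutive intervals $I_0,G_1,I_1,\dots,G_n,I_n$ of positive length, with $V=0$ a.e.\ on each $G_j$ and $V\ne0$ a.e.\ on each $I_j$. The intervals $I_0$ and $I_n$ may be unbounded. The \emph{data} of $V$ are
\[
\bv=(v_0,\dots,v_n),\quad v_j=\int_{I_j}V,\qquad \bl=(\ell_1,\dots,\ell_n),\quad \ell_j=|G_j|.
\]
Let $\vartheta_1,\dots,\vartheta_n$ be independent and uniformly distributed on $[0,2\pi]$, and set
\begin{gather*}
W_j=\bigl(\cosh2k\ell_j+\sinh2k\ell_j\,\cos\vartheta_j\bigr)^{-1},\\
\Lambda(\bv,\bl)=\E\,\bigl|v_0+v_1W_1+v_2W_1W_2+\dots+v_nW_1\cdots W_n\bigr| .
\end{gather*}
Since $\E W_j=1$, this number lies between $|\sum v_j|$ and $\sum|v_j|$.

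\begin{theorem}\label{thm:gaps}
Suppose that $V\in L^1$ has $n\ge0$ gaps and that $v_0,\dots,v_n$ are linearly independent over $\Q$. Then
\[
N_V(R)=\frac1\pi\Lambda(\bv,\bl)\,R+o(R).
\]
The same holds if eigenvalues are counted with multiplicity.
\end{theorem}

The case $n=0$, combined with Theorem \ref{thm:weyl}, gives the following.

\begin{corollary}\label{cor:nogap}
If $V\in L^1$ has no gaps and $\int V\ne0$, then $N_V(R)=\frac1\pi|\int V|\,R+o(R)$. The disc $|\gamma|\le R$ contains $\frac2\pi\bigl(\nV-|\int V|\bigr)R+o(R)$ non-real eigenvalues, counted with multiplicity.
\end{corollary}

When the support is unbounded the condition $\int V\neq0$ cannot be dropped; see Example \ref{ex:zero}.

\subsection{Compactly supported potentials}
Let $s(x)$, $x\in\R$, be the stationary telegraph process. It takes the values $\pm1$ with equal probability and changes sign at the points of a Poisson process of rate $k$. Put
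\[
X=\int_\R V(x)s(x)\,dx,\qquad D_V(\gamma)=\E\,e^{i\gamma X}.
\]
All our results rest on the fact that $\Sigma_V$ is the zero set of $D_V$ (Proposition \ref{prop:det}).

Suppose that the convex hull of the support of $V$ is a compact interval $[a,b]$. The atoms of the law $\mu$ of $X$ define an almost periodic function
\[
P_V(\gamma)=\sum_\lambda\mu(\{\lambda\})e^{i\gamma\lambda}.
\]
For finitely many gaps it is an explicit trigonometric polynomial; see Section \ref{sec:model}. Let $F(x)=\int_a^xV$, and let $\mathcal L$ be the at most countable set of values which $F$ takes on subsets of $[a,b]$ of positive measure.

\begin{theorem}\label{thm:compact}
Let $V\in L^1$ have compact support. In each of the following cases $\lim N_V(R)/R$ exists and equals the density of the real zeros of $P_V$.
\begin{itemize}
\item[(i)] $\int V$ does not belong to the span of $\mathcal L$ over $\Q$.
\item[(ii)] $V$ has $n\ge1$ gaps, $\bv$ is arbitrary, and $\bl$ lies outside a Lebesgue null set which depends only on $\bv$ and $k$.
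\item[(iii)] $P_V$ is periodic and has no multiple real zeros.
\end{itemize}
If in case (iii) $V$ has finitely many gaps, the remainder in the asymptotics of $N_V(R)$ is $O(1)$.
\end{theorem}

Case (i) allows any zero set for $V$, such as a Cantor set of positive measure. Case (iii) removes the hypothesis of bounded variation from \cite[Theorems 1.9 and 1.11]{ELP}.

\subsection{Resonance and the failure of asymptotics}
One would like $N_V(R)/R$ to converge for every $V$. This is false, and a single potential can attain both ends of \eqref{eq:range}.

\begin{theorem}\label{thm:fail}
There is a non-zero $V\in C_0^\infty$ with two gaps and $\int V=0$ such that
\[
\liminf_{R\to\infty}\frac{N_V(R)}R=0,\qquad\limsup_{R\to\infty}\frac{N_V(R)}R=\frac1\pi\nV .
\]
\end{theorem}

For one gap we can say exactly which data permit such a failure. Suppose $v_0+v_1\ne0$ and, as in \cite{ELP}, put
\[
\alpha=\tanh k\ell_1,\qquad\beta=\Bigl|\frac{v_0-v_1}{v_0+v_1}\Bigr|,\qquad f(x)=\cos x+\alpha\cos\beta x .
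\]
When $\alpha\beta\ge1$ put also
\[
\xi=\arcsin\sqrt{\frac{\alpha^2\beta^2-1}{\beta^2-1}},\qquad
\eta=\arcsin\frac{\sqrt{1-\alpha^2}}{\alpha\sqrt{\beta^2-1}},\qquad
\nu=\frac2\pi(\beta\xi+\eta).
\]
Call the data \emph{resonant} if $\alpha\beta\ge1$, $\beta=p/q$ is rational (in lowest terms), and $p+q\nu$ belongs to $4\Z$ when $pq$ is odd, or to $2\Z$ when $pq$ is even. For non-resonant data let $A(\alpha,\beta)/\pi$ be the density of the real zeros of $f$. For $\alpha\beta\ne1$ a closed formula for $A$ is given in \cite[Theorem 1.15]{ELP}.

\begin{theorem}\label{thm:onegap}
Fix one-gap data with $v_0+v_1\neq0$.
\begin{itemize}
\item[(i)] If the data are not resonant, then every compactly supported $V\in L^1$ with these data satisfies
\[
N_V(R)=\frac1\pi A(\alpha,\beta)\,|v_0+v_1|\,R+o(R).
\]
The remainder is $O(1)$ if $\beta\in\Q$, and $A(\alpha,\beta)=1$ if $\alpha\beta\le1$.
\item[(ii)] If the data are resonant, there is a $V\in C_0^\infty$ with these data for which $N_V(R)/R$ has no limit.
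\end{itemize}
\end{theorem}

Thus, of the two exclusions in \cite[Theorem 1.13]{ELP}, the arithmetic one is necessary, while $\alpha\beta=1$ need only be excluded at resonant points.

\subsection{Discussion}
The closest earlier work is \cite{ELP}, whose numbering we take from the version of 28 September 2013. For single-signed potentials the second bound in \eqref{eq:liyau} and the Weyl law are proved there (Proposition 3.12 and Theorem 1.6). The general upper bounds quoted above are Theorem 1.3 and Remark 3.14 of that paper. The threshold $|\gamma|\,\nV\ge\pi/2$ for real $\gamma$ is known from the theory of the Zakharov--Shabat system \cite{KS}. Bounds for the usual spectrum of non-self-adjoint Dirac operators, as in \cite{CS}, address a different counting problem.

Several of our tools are borrowed. The link between the telegraph process and the Dirac equation goes back to \cite{Kac,GJKS}, and averages such as $D_V$ occur in the theory of spectral line narrowing \cite{An}. Lemma \ref{lem:strip} is a version for strips of Obrechkoff's inequality \cite{Ob} for polynomials with non-negative coefficients, in the averaged form due to Eremenko and Fryntov \cite{EF}. Deducing a Weyl law from Titchmarsh's theorem is familiar from the theory of scattering resonances \cite{Zw}. Counting real zeros by averaging over a torus is classical \cite{St,KKW}. The use of Pr\"ufer angles across a gap follows \cite{ELP}.

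Theorems \ref{thm:bound} and \ref{thm:weyl} cover all integrable potentials, but our description of the real eigenvalues is not exhaustive. For two or more gaps we do not classify all data for which the density can fail to exist. For unbounded support we prove existence only under the hypotheses of Theorem \ref{thm:gaps}.

\subsection{Organisation of the paper}
Section \ref{sec:examples} introduces the trigonometric model and gives examples, which prove Theorem \ref{thm:fail} and the optimality in Theorem \ref{thm:bound}. The main arguments are in Section \ref{sec:main}. An estimate for the tails of the potential and a Baire category argument are postponed to Section \ref{sec:tech}. Throughout, $\tau=\nV$.

\section{Examples}\label{sec:examples}

\subsection{General description}\label{sec:model}
Given $\bl\in[0,\infty)^n$, put $\rho_j=e^{-2k\ell_j}$. Let $s_0,\dots,s_n$ be the Markov chain on $\{\pm1\}$ in which $s_0$ is uniform and $s_j=s_{j-1}$ with probability $(1+\rho_j)/2$. Define
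\[
Q_\bl(\theta)=\E\exp\bigl(i(\theta_0s_0+\dots+\theta_ns_n)\bigr).
\]
Lemma \ref{lem:core} will show that, for a compactly supported potential with data $(\bv,\bl)$, $P_V(\gamma)$ is a positive constant multiple of $Q_\bl(\gamma\bv)$. A zero length $\ell_j$ is allowed here; it simply cuts one interval into two. For $n=0$ we have $Q=\cos\theta_0$, and for $n=1$
\begin{equation}\label{eq:Q1}
Q_\bl(\theta)=\frac{1+\rho_1}2\bigl(\cos(\theta_0+\theta_1)+\alpha\cos(\theta_0-\theta_1)\bigr),\qquad\alpha=\tanh k\ell_1 .
\end{equation}

Let $g\not\equiv0$ be holomorphic near a compact interval $J$ and real on it. Write $\NN^+(g,J)$ for the number of zeros of $g$ in $J$, with multiplicity, and $\NN^-(g,J)$ for the number of zeros of odd order in the interior of $J$. Under uniform convergence in a complex neighbourhood of $J$, the count $\NN^+$ is upper semicontinuous (by Hurwitz's theorem) and $\NN^-$ is lower semicontinuous (because sign changes persist). By Proposition \ref{prop:det},
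\[
\NN^-(D_V,[0,R])\le N_V(R)\le\NN^+(D_V,[0,R]).
\]
For periodic $g$ put $d^\pm(g)=\lim\NN^\pm(g,[0,R])/R$. Our counterexamples come from the next result, proved in Section \ref{sec:baire}.

\begin{proposition}\label{prop:baire}
Let $v_0,\dots,v_n$ be non-zero with rational ratios, and let $\bl\in[0,\infty)^n$. Suppose that arbitrarily near $\bl$ there are $\bl',\bl''\ge\bl$ (componentwise) with
\[
d^+\bigl(Q_{\bl'}(\,\cdot\,\bv)\bigr)\le d_1,\qquad d^-\bigl(Q_{\bl''}(\,\cdot\,\bv)\bigr)\ge d_2 .
\]
Then there is a $V\in C_0^\infty$ with data $(\bv,\bl)$, single-signed on each $I_j$, such that $\liminf N_V(R)/R\le d_1$ and $\limsup N_V(R)/R\ge d_2$.
\end{proposition}

\subsection{Calculations}

\begin{example}[Optimality in Theorem \ref{thm:bound}]\label{ex:sharp}
Fix $n$ and a non-negative $U\in C_0^\infty(0,1)$ with $\int U=1$. Put
\[
V_m(x)=\frac mn\sum_{j=1}^nU\bigl(m(x-jm)\bigr),
\]
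so that $\|V_m\|_{L^1}=1$. As $m\to\infty$ the bumps become narrow and distant, and $X$ converges in law to the mean of $n$ independent uniform signs. Since $|X|\le1$, it follows that $D_{V_m}(\gamma)\to\cos^n(\gamma/n)$ locally uniformly. Hence $n$ eigenvalues tend to each of the points $\pm\pi n/2$, and all the bounds of Theorem \ref{thm:bound} are attained in the limit.
\end{example}

\begin{example}[Proof of Theorem \ref{thm:fail}]
We use the twin-gap configuration of \cite[Example 2.6]{ELP} at its critical gap length. Take $\bv=(-1,1,1,-1)$ and $\bl=(\ell,\ell_2,\ell)$, and put $\alpha=\tanh k\ell$. Conditioning on $s_1$ and $s_2$ shows that $Q_\bl(\gamma\bv)$ is a positive multiple of
\begin{align*}
&(1+\alpha\cos2\gamma)^2-\rho_2\alpha^2\sin^22\gamma\\
&\qquad=2\bigl(\alpha\cos2\gamma+\tfrac12\bigr)^2+\tfrac12-\alpha^2+(1-\rho_2)\alpha^2\sin^22\gamma .
\end{align*}
Start from $\alpha=1/\sqrt2$ and $\ell_2=0$. If $\ell_2$ is increased, this function becomes strictly positive. If instead $\ell$ is increased slightly, it has four sign changes in each period $\pi$. Proposition \ref{prop:baire} therefore applies with $d_1=0$ and $d_2=4/\pi$. The resulting potential has two gaps, $\int V=0$ and $\nV=4$. Theorem \ref{thm:weyl} shows that the upper limit is exactly $4/\pi$.
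\end{example}

\begin{example}[Zero integral and no gaps]\label{ex:zero}
Let $V(x)=2ke^{2kx}$ for $x<0$ and $V(x)=2ke^{-2k(x-1)}$ for $x>1$. On $[0,1]$ let $V=U$, where $U\le0$ is smooth, is supported in $[0,1]$ and has integral $-2$. Then $\int V=0$.

For $x\le0$ the solution of \eqref{eq:volterra} below is $y=\bigl(J_0(\gamma e^{2kx}),J_1(\gamma e^{2kx})\bigr)$, in terms of Bessel functions. Take $[a,b]=[0,1]$ in \eqref{eq:markov}. By \eqref{eq:y} and reflection, both tail factors there equal
\[
J_0(\gamma)+iJ_1(\gamma)=\sqrt{2/(\pi\gamma)}\,\bigl(e^{i(\gamma-\pi/4)}+o(1)\bigr),\qquad\gamma\to+\infty .
\]
Suppose that $U$ vanishes on $[0,\ell]$, where $\ell>0$, and is negative on $(\ell,1)$. Then Lemma \ref{lem:core} and \eqref{eq:Q1} give
\[
\frac{\pi\gamma}{2\kappa}D_V(\gamma)=Q_\ell\Bigl(\gamma-\frac\pi4,-\gamma-\frac\pi4\Bigr)+o(1)=\frac{1-e^{-2k\ell}}2\cos2\gamma+o(1).
\]
So the sign changes of $D_V$ have lower density at least $2/\pi$. Such functions $U$ are dense among the admissible ones. The argument of Section \ref{sec:baire}, with the tails held fixed, now gives a $U$ for which $V$ has no gaps and $\limsup N_V(R)/R\ge2/\pi$.
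\end{example}

\section{Main arguments}\label{sec:main}

\subsection{The determinant}

\begin{proposition}\label{prop:det}
The eigenvalues are the zeros of $D_V$, and their multiplicities are the orders of these zeros.
\end{proposition}

\begin{proof}
In the variables $u=(\psi_1+\psi_2,\psi_2-\psi_1)$ the system \eqref{eq:ode} reads
\begin{equation}\label{eq:u}
u_1'=ku_1-\gamma Vu_2,\qquad u_2'=-ku_2+\gamma Vu_1 .
\end{equation}
It has the solution $\varphi_-=e^{kx}y$, where
\begin{equation}\label{eq:volterra}
y_1(x)=1-\gamma\int_{-\infty}^xVy_2,\qquad y_2(x)=\gamma\int_{-\infty}^xe^{-2k(x-t)}V(t)y_1(t)\,dt .
\end{equation}
The iteration series for \eqref{eq:volterra} is majorised by $e^{\tau|\gamma|}$. Thus $y$ is bounded in $x$ and entire in $\gamma$. For $x_1\le\dots\le x_{2m}$ the products $s(x_{2j-1})s(x_{2j})$ are independent, so
\[
\E\,s(x_1)\cdots s(x_{2m})=\prod_{j=1}^me^{-2k(x_{2j}-x_{2j-1})}.
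\]
Put $X_x=\int_{-\infty}^xVs$. Comparing power series gives $y_1(x)=\E\cos\gamma X_x$ and $y_2(x)=\E[s(x)\sin\gamma X_x]$. By the symmetry $s\mapsto-s$,
\begin{equation}\label{eq:y}
y_1(x)+iy_2(x)=\E\bigl[e^{i\gamma X_x}\mid s(x)=1\bigr],\qquad y_1(+\infty)=D_V(\gamma).
\end{equation}
Reflecting $x$ and exchanging the components produces a solution $\varphi_+=e^{-kx}\tilde y$ of \eqref{eq:u}, where $\tilde y$ obeys the same bounds and $\tilde y(+\infty)=(0,1)$. Wronskians of solutions are constant, and letting $x\to+\infty$ gives $\det(\varphi_-,\varphi_+)=D_V(\gamma)$.

Now put $\gamma=\gamma_0+w$ and work over the ring $\mathcal R=\C[w]/(w^m)$. A chain of length $m$ at $\gamma_0$ is the same thing as an $\mathcal R^2$-valued $L^2$ solution $u$ which is non-zero modulo $w$. By Cauchy's estimates $\varphi_\pm$ define $\mathcal R^2$-valued solutions which are square integrable near $\pm\infty$. The vectors $\varphi_\pm(0)$ each have an invertible component.

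If $u$ is a chain, then $\det(u,\varphi_\pm)$ is constant and integrable near $\pm\infty$, hence zero. So $u=c_+\varphi_+=c_-\varphi_-$ with invertible $c_\pm\in\mathcal R$, and $D_V=0$ in $\mathcal R$. Conversely, if $D_V=0$ in $\mathcal R$, then $\varphi_-$ is a multiple of $\varphi_+$ and is therefore a chain.
\end{proof}

Note that $D_V$ is even, real on $\R$ and positive on $i\R$.

\subsection{General bounds and asymptotics}

\begin{lemma}\label{lem:strip}
Let $g(z)=\E\,e^{izY}$, where $Y$ is a real random variable with $|Y|\le d$, and let $z_j$ be the zeros of $g$. Then, for $R>0$,
\[
\sum_j(R-|\Re z_j|)_+\le\frac{dR^2}\pi,\qquad\#\{j:|\Re z_j|\le R\}\le\frac{4dR}\pi .
\]
\end{lemma}

\begin{proof}
Put $u=\log|g|$, $\phi(x)=(R-|x|)_+$ and $w(y)=\int u(x+iy)\phi(x)\,dx$. We have $\Delta u=2\pi\sum\delta_{z_j}$ and $\phi''=\delta_R+\delta_{-R}-2\delta_0$. Hence, in the sense of distributions,
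\[
w''=2\pi\sum_j\phi(\Re z_j)\,\delta_{\Im z_j}+\bigl[2u(iy)-u(R+iy)-u(-R+iy)\bigr].
\]
Since $|g(x+iy)|\le g(iy)\le e^{d|y|}$, the bracket is non-negative and $w(y)\le dR^2|y|$. Thus $w$ is convex, with slopes in $[-dR^2,dR^2]$, and $w''$ has total mass at most $2dR^2$. This is the first inequality. Apply it with $2R$ in place of $R$ to get the second, since each zero with $|\Re z_j|\le R$ then contributes at least $R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bound}]
As $|X|\le\tau$, the lemma gives the first assertion. It also gives
\[
2\sum_{j\le n}(R-\Re\gamma_j)\le\tau R^2/\pi .
\]
The choice $R=\pi n/\tau$ yields the first bound in \eqref{eq:liyau}, which implies the second. Optimality was shown in Example \ref{ex:sharp}.
\end{proof}

We need the classical theorem of Titchmarsh, Cartwright and Levinson \cite{Ti}, \cite[Lecture 17]{Le}, in the following form. Let $g(z)=\E\,e^{izY}$, where the support of the law of $Y$ has convex hull $[c-d,c+d]$. Then $g$ has $2dR/\pi+o(R)$ zeros $z_j$ in $|z|\le R$. For any $\delta>0$, all but $o(R)$ of them satisfy $|\Im z|\le\delta|\Re z|$. Moreover
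\begin{equation}\label{eq:product}
\sum_j\frac{|\Im z_j|}{|z_j|^2}<\infty,\qquad g(z)=e^{icz}\lim_{R\to\infty}\prod_{|z_j|\le R}\Bigl(1-\frac z{z_j}\Bigr).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:weyl}]
Given $\epsilon>0$, choose a compact interval $J$ and a step function $s_*:J\to\{\pm1\}$ with
\[
\int_{\R\setminus J}|V|<\epsilon,\qquad\int_JVs_*>\tau-2\epsilon .
\]
With positive probability, $s$ has the same initial value and the same number of jumps on $J$ as $s_*$, and the jumps are so close that $\int_J|V||s-s_*|<\epsilon$. Then $X>\tau-4\epsilon$. By symmetry the support of $\mu$ has convex hull $[-\tau,\tau]$. The theorem just quoted gives the assertions for discs.

Let $n_{\rm d}(R)\le n_{\rm s}(R)$ be the counting functions for discs and strips. Lemma \ref{lem:strip} says that $\int_0^Rn_{\rm s}\le\tau R^2/\pi$. Hence
\[
\epsilon R\,n_{\rm s}(R)\le\int_0^{(1+\epsilon)R}n_{\rm s}-\int_0^Rn_{\rm d}\le\frac{\tau R^2}\pi(2\epsilon+\epsilon^2)+o(R^2).
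\]
As $\epsilon$ is arbitrary, $n_{\rm s}(R)=n_{\rm d}(R)+o(R)$.
\end{proof}

\subsection{Reduction to the trigonometric model}
Let $[a,b]$ be any compact interval, $F(x)=\int_a^xV$ and $Y=\int_a^bVs$. If $x_1<\dots<x_m$ are the jumps of $s$ in $(a,b)$, integration by parts gives
\begin{equation}\label{eq:jumps}
Y=F(b)s(b)-2\sum_{j=1}^ms(x_j+)F(x_j).
\end{equation}
Given $m$ and $s(b)$, the signs here are fixed and $(x_1,\dots,x_m)$ is uniform on a simplex. Fubini's theorem therefore yields the following principle.
\begin{quote}
$(*)$ Suppose that the image under $F$ of Lebesgue measure on a set $S\subset[a,b]$ is non-atomic (respectively, absolutely continuous). Then so is the law of $Y$ restricted to the event that $s$ has a jump in $S$.
\end{quote}
For $\sigma,\sigma'\in\{\pm1\}$ put
\[
M_{\sigma\sigma'}(z)=\E\bigl[e^{izY};\ s(a)=\sigma,\ s(b)=\sigma'\bigr].
\]
Let $E_-(z)$ and $E_+(z)$ be the characteristic functions of $\int_{-\infty}^aVs$ given $s(a)=1$, and of $\int_b^\infty Vs$ given $s(b)=1$. By the Markov property,
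\begin{equation}\label{eq:markov}
D_V(z)=\sum_{\sigma,\sigma'}E_-(\sigma z)\,M_{\sigma\sigma'}(z)\,E_+(\sigma'z).
\end{equation}

\begin{lemma}\label{lem:core}
Suppose that $[a,b]$ is divided into consecutive, possibly degenerate, intervals $I_0,G_1,\dots,G_n,I_n$, with $V\ne0$ a.e.\ on the $I_j$ and $V=0$ a.e.\ on the $G_j$. Let $(\bv,\bl)$ be the corresponding data and $\kappa=\exp(-k\sum|I_j|)$. Then
\[
M_{\sigma\sigma'}(z)=\kappa\,\E\bigl[e^{iz\sum v_js_j};\ s_0=\sigma,\ s_n=\sigma'\bigr]+o(1)
\]
as $\Re z\to\infty$, uniformly for bounded $\Im z$. If $V$ vanishes outside $[a,b]$, then $P_V(z)=\kappa Q_\bl(z\bv)$ and $D_V=P_V+o(1)$ in the same sense.
\end{lemma}

\begin{proof}
With probability $\kappa$ there are no jumps in $\bigcup I_j$. Conditionally on this event the values of $s$ on the $I_j$ form the chain $s_0,\dots,s_n$, which gives the main term. For a null set $N$ the area formula gives $\int_{F^{-1}(N)}|V|=0$, so $F^{-1}(N)\cap\bigcup I_j$ is null. By $(*)$ the remaining part of the law of $Y$ is absolutely continuous. The Riemann--Lebesgue lemma completes the proof.
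\end{proof}

For real $\theta$ let $Z_j$ be the expectation of $\exp(i\sum_{l\ge j}\theta_ls_l)$ given $s_j=1$. Then
\begin{equation}\label{eq:Z}
Z_n=e^{i\theta_n},\qquad Z_{j-1}=e^{i\theta_{j-1}}(\Re Z_j+i\rho_j\Im Z_j),\qquad Q_\bl=\Re Z_0 .
\end{equation}
In particular no $Z_j$ vanishes, and $Q_\bl=|Z_0|\cos\phi_0$, where the arguments $\phi_j$ of $Z_j$ satisfy
\[
\phi_n=\theta_n,\qquad\phi_{j-1}=\theta_{j-1}+h_j(\phi_j).
\]
Here $h_j$ is the increasing analytic function which fixes $\frac\pi2\Z$ pointwise and satisfies $\tan h_j(\phi)=\rho_j\tan\phi$. Differentiation gives
\begin{gather}
h_j'(\phi)=(\cosh2k\ell_j+\sinh2k\ell_j\cos2\phi)^{-1},\notag\\
\frac d{dz}\,\phi_0(\theta+z\bv)=\sum_{j=0}^nv_j\,h_1'(\phi_1)\cdots h_j'(\phi_j).\label{eq:deriv}
\end{gather}

\subsection{Compact support}
Let $V$ have compact support with convex hull $[a,b]$, and write $v=\int V$, $D=D_V$, $P=P_V$. We give the space of entire functions the topology of locally uniform convergence. If $t$ is uniform on $[0,R]$, the law of $P(t+\cdot)$ converges weakly as $R\to\infty$ to a translation invariant measure $\mathfrak m$. Indeed, by the Kronecker--Weyl theorem $(e^{it\lambda})_\lambda$ is equidistributed in a compact group, $\lambda$ running over the atoms of $\mu$. Put
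\[
d^\pm=\int\NN^\pm(g,[0,1])\,d\mathfrak m(g).
\]
For periodic $P$ these are the numbers $d^\pm(P)$ of Section \ref{sec:model}.

\begin{proposition}\label{prop:hull}
For $g=D$ and for $g=P$,
\[
d^-\le\liminf_{R\to\infty}\frac{\NN^-(g,[0,R])}R\le\limsup_{R\to\infty}\frac{\NN^+(g,[0,R])}R\le d^+ .
\]
If $\mathfrak m$-almost every function has only simple real zeros, then $d^-=d^+$.
\end{proposition}

\begin{proof}
The closure $K$ of the set of real translates of $D$ and $P$ is compact, since these functions are bounded by $e^{\tau|\Im z|}$. For $g=D$ or $P$,
\[
\Bigl|\frac1L\int_t^{t+L}g(x)e^{-ivx}\,dx-\mu(\{v\})\Bigr|\le\int_{\lambda\ne v}\min\Bigl(1,\frac2{L|\lambda-v|}\Bigr)d\mu(\lambda).
\]
The right side is independent of $t$ and tends to $0$ as $L\to\infty$. Also $\mu(\{v\})>0$, because $s\equiv1$ on $[a,b]$ with positive probability. Hence $0\notin K$, and $\NN^+(\cdot,[0,1])$ is bounded on $K$ by semicontinuity. Consequently
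\[
\NN^\pm(g,[0,R])=\int_0^R\NN^\pm(g(t+\cdot),[0,1])\,dt+O(1).
\]

The difference $D-P$ is the Fourier transform of a compactly supported non-atomic measure. By Wiener's theorem, $R^{-1}\int_0^R|(D-P)(t+z)|^2dt\to0$ for every $z\in\C$. Integrating in $z$ over discs, we see that the distance in $K$ between $D(t+\cdot)$ and $P(t+\cdot)$ tends to zero in the mean. So the law of $D(t+\cdot)$ also converges to $\mathfrak m$. The inequalities now follow from the semicontinuity of $\NN^\pm$.

Finally, by invariance and Fubini's theorem, almost no function vanishes at $0$ or $1$. This gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:compact}]
We check in each case that almost every function has only simple real zeros.

(i) Let $E(z)=\E[e^{izX}\mid s(b)=1]$. Apply $(*)$ to $S=\{x\in[a,b]:F(x)\notin\mathcal L\}$. By \eqref{eq:jumps}, the atomic part of this conditional law has Fourier transform $e^{ivz}B(z)$, where the frequencies of $B$ lie in the span of $\mathcal L$. By symmetry $P(x)=\Re(e^{ivx}B(x))$ on $\R$.

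For real $\gamma$, \eqref{eq:volterra} gives $(|y|^2)'=-4ky_2^2\ge-4k|y|^2$ and $y(a)=(1,0)$. So $|E|\ge e^{-2k(b-a)}$ on $\R$, by \eqref{eq:y}. Now $E-e^{ivx}B$ has mean square zero and $B$ is almost periodic. Hence $B$, and every limit $\tilde B$ of its translates, obeys the same lower bound on $\R$.

By the hypothesis and Weyl's criterion, $e^{ivt}$ is asymptotically uniform on the circle and independent of $B(t+\cdot)$. Thus $\mathfrak m$ is the law of the function
\[
x\mapsto|\tilde B(x)|\cos\bigl(\theta+vx+\arg\tilde B(x)\bigr),
\]
with $\theta$ uniform and independent of $\tilde B$. For fixed $\tilde B$, Sard's theorem shows that its zeros are simple for almost every $\theta$.

(ii) If $\bv=0$ then $P$ is a positive constant, so let $\bv\neq0$. By Lemma \ref{lem:core}, $\mathfrak m$ is the law of $z\mapsto\kappa Q_\bl(\theta+z\bv)$, where $\theta$ has Haar distribution on the closure of $\R\bv$ in the torus. By Fubini's theorem it is enough to fix $\theta$ and show that the real zeros of $z\mapsto\cos\phi_0(\theta+z\bv)$ are simple for almost every $\rho\in(0,1)^n$.

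Let $\mathcal Z$ be the discrete set of real $z$ for which all $\theta_j+zv_j$ lie in $\frac\pi2\Z$. The derivative $\partial\phi_0/\partial\rho_j$ is a positive multiple of $\sin2\phi_j$. So if $\cos\phi_0=0$ and $\nabla_\rho\phi_0=0$, then all $\phi_j$ lie in $\frac\pi2\Z$, and $z\in\mathcal Z$. Thus $0$ is a regular value of $\cos\phi_0$ on $(\R\setminus\mathcal Z)\times(0,1)^n$. By parametric transversality, for almost every $\rho$ the zeros outside $\mathcal Z$ are simple.

At a point of $\mathcal Z$ the $\phi_j$ do not depend on $\rho$, and \eqref{eq:deriv} equals $\sum_jv_j\rho_1^{\pm1}\cdots\rho_j^{\pm1}$ with fixed exponents. This is a non-zero Laurent polynomial, so it vanishes only on a null set.

(iii) Here $\mathfrak m$ is carried by the translates of $P$, so the condition holds. If there are finitely many gaps, apply Lemma \ref{lem:core} and Rouch\'e's theorem. Near each large real zero of $P$ there is exactly one zero of $D$, which is real by conjugation symmetry, and $D$ has no other large real zeros. This gives the remainder $O(1)$.
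\end{proof}

\subsection{Finitely many gaps}
Assume the hypotheses of Theorem \ref{thm:gaps}. Write $\Lambda=\Lambda(\bv,\bl)$ and $q_\theta(z)=Q_\bl(\theta+z\bv)$, where $\theta\in(\R/2\pi\Z)^{n+1}$. The flow $\theta\mapsto\theta+t\bv$ has dense orbits and $Q_\bl(0)=1$, so no $q_\theta$ vanishes identically.

\begin{lemma}\label{lem:window}
As $L\to\infty$, $\NN^\pm(q_\theta,[0,L])=\Lambda L/\pi+o(L)$ uniformly in $\theta$.
\end{lemma}

\begin{proof}
On $\R$ we have $q_\theta=|Z_0|\cos(\theta_0+\chi)$, where the analytic function $\chi$ does not depend on $\theta_0$. By Sard's theorem the zeros are simple for almost every $\theta_0$. By the area formula, the average of $\NN^\pm(q_\theta,[0,1])$ over $\theta_0$ is $\pi^{-1}\int_0^1|\chi'|$.

If $\theta$ is uniform on the torus, the triangular recursion for the $\phi_j$ shows that $\phi_1,\dots,\phi_n$ are independent and uniform modulo $2\pi$. By \eqref{eq:deriv}, both functions $\theta\mapsto\NN^\pm(q_\theta,[0,1])$ therefore have mean $\Lambda/\pi$.

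These functions are bounded and semicontinuous. Approximate $\NN^+$ from above and $\NN^-$ from below by continuous functions. Time averages of continuous functions along the flow converge uniformly in $\theta$, and the lemma follows.
\end{proof}

For unbounded support the factors $E_\pm$ in \eqref{eq:markov} need not have any asymptotics. The next lemma, proved in Section \ref{sec:tails}, shows that they vary slowly at most points.

\begin{lemma}\label{lem:tail}
Let $0<\delta\le1/3$ and $E(z)=\E\,e^{izY}$, where $Y$ is real and $|Y|\le\delta^2$. There is a set $\mathcal B\subset[0,\infty)$ of upper density at most $C\delta$, with $C$ absolute, such that the following holds for $t\in[0,\infty)\setminus\mathcal B$.
\begin{itemize}
\item[(i)] On the disc $U_t=\{|z-t|\le1/(2\delta)\}$ we have $E(\pm z)=r(z)e^{\pm i\chi(z)}$. Here $r$ and $\chi$ are holomorphic and real on the real axis, $r$ has no zeros, and $|\chi'|\le4\delta$.
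\item[(ii)] For real $t'\in U_t$ and $\varrho>0$, the mean of $\log\max(|E(z)|,|E(-z)|)$ over the circle $|z-t'|=\varrho$ is at most $\log|E(t')|+40\delta\varrho$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:gaps}]
Below, $C$ denotes constants depending only on $V$ and $k$. By compactness there is $c>0$ such that $\max_{[0,1]}|q_\theta|\ge2c$ for all $\theta$. Fix $\epsilon>0$, and use Lemma \ref{lem:window} to choose $L\ge1$ such that
\begin{equation}\label{eq:window}
(\Lambda/\pi-\epsilon)L\le\NN^-(g,[0,L])\le\NN^+(g,[0,L])\le(\Lambda/\pi+\epsilon)L
\end{equation}
for every $g=q_\theta$. By compactness and semicontinuity there is $\epsilon'\in(0,c)$ with the following property: \eqref{eq:window} holds for each holomorphic $g$ which is real on the real axis and is within $\epsilon'$ of some $q_\theta$ on $|z|\le2L$.

Let $\delta\le1/(6L)$ be small. Choose an interval $[a,b]$ which lies in the convex hull of the support, contains all the gaps, and satisfies $\int_{\R\setminus[a,b]}|V|\le\delta^2$. The data $(\bv',\bl)$ on $[a,b]$ then satisfy $|\bv'-\bv|\le\delta^2$. Apply Lemma \ref{lem:tail} to $E_-$ and $E_+$. Call a window $[t,t+L]$, with $t=0,L,2L,\dots$, \emph{good} if it contains a point outside both exceptional sets, and \emph{bad} otherwise. The bad windows have upper density at most $C\delta$.

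\emph{Good windows.} For a good window, Lemma \ref{lem:tail} applies throughout the disc $|z-t|\le2L$ and provides functions $r_\pm,\chi_\pm$. Let $\mathbf e_0,\dots,\mathbf e_n$ be the coordinate vectors. By \eqref{eq:markov} and Lemma \ref{lem:core}, uniformly for $|z|\le2L$ as $t\to\infty$,
\begin{align*}
g_t(z)&:=\frac{D_V(t+z)}{\kappa\,r_-(t+z)\,r_+(t+z)}\\
&=Q_\bl\bigl((t+z)\bv'+\chi_-(t+z)\mathbf e_0+\chi_+(t+z)\mathbf e_n\bigr)+o(1).
\end{align*}
The argument of $Q_\bl$ differs by at most $C\delta L$ from $\theta+z\bv$, where
\[
\theta=t\bv'+\chi_-(t)\mathbf e_0+\chi_+(t)\mathbf e_n
\]
is real. Hence, if $\delta$ is small enough in terms of $L$ and $\epsilon'$, we have $|g_t-q_\theta|\le\epsilon'$ for all large good windows. On these windows the zeros of $D_V$ obey the bounds \eqref{eq:window}.

\emph{Bad windows.} By the choice of $c$, each large good window contains a point $t'$ with
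\[
|D_V(t')|\ge c\kappa\,|E_-(t')E_+(t')| .
\]
For all large $t'$ we also have
\[
\sum_{\sigma,\sigma'}|M_{\sigma\sigma'}(t'+z)|\le2\kappa\,e^{(\tau+1)|z|}\qquad\text{for all }z\in\C .
\]
For $|z|\le\log(1/\kappa)$ this follows from Lemma \ref{lem:core}, and for larger $|z|$ from the trivial bound $e^{\tau|z|}$. Apply Jensen's formula to $D_V$ on the circle of radius $2\varrho$ about $t'$, using \eqref{eq:markov} and Lemma \ref{lem:tail}(ii). The factor $\kappa$ cancels, and we obtain
\[
\#\{\text{zeros of $D_V$ in }|z-t'|\le\varrho\}\le\frac{\log(2/c)+2(\tau+1)\varrho+160\delta\varrho}{\log2}\le C\varrho
\]
for $\varrho\ge1$, with multiplicities included. This constant does not depend on $\epsilon$, $L$ or $\delta$.

A run of $m$ bad windows which follows a large good window lies within distance $2mL$ of the corresponding $t'$. It therefore contains at most $CmL$ zeros. Summing over the maximal runs in $[0,R]$, we find that the bad windows contain at most $C\delta R+o(R)$ zeros.

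It follows that all limit points of $\NN^\pm(D_V,[0,R])/R$ are within $\epsilon+C\delta$ of $\Lambda/\pi$. Let $\delta\to0$ and then $\epsilon\to0$.
\end{proof}

\subsection{One gap}

\begin{proof}[Proof of Theorem \ref{thm:onegap}]
By \eqref{eq:Q1}, the function $G(\gamma)=Q_\bl(\gamma\bv)$ is a positive multiple of $f(|v_0+v_1|\gamma)$. We first show that, for $\beta=p/q$, the function $f$ has a multiple real zero exactly in the resonant case; compare the lemma on tangential zeros in \cite[Section 5.2]{ELP}.

At a multiple zero,
\begin{equation}\label{eq:mult}
\cos x=-\alpha\cos\beta x,\qquad\sin x=-\alpha\beta\sin\beta x .
\end{equation}
Squaring and adding forces $\alpha\beta\ge1$, $\cos^2x=\sin^2\xi$ and $\sin^2\beta x=\sin^2\eta$. Taking the signs into account, the solutions of \eqref{eq:mult} are, up to $x\mapsto-x$, given by
\[
x=\tfrac\pi2-\xi+m\pi,\qquad\beta x=\eta+m'\pi,
\]
with integers $m,m'$ of opposite parity. These two equations are compatible precisely when
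\[
p+q\nu=2\bigl((m+1)p-m'q\bigr).
\]
The right side runs over $4\Z$ if $pq$ is odd and over $2\Z$ otherwise, as required.

(i) For irrational $\beta$ apply Theorem \ref{thm:compact}(i), noting that $\mathcal L=\{v_0\}$. For rational $\beta$ apply Theorem \ref{thm:compact}(iii).

Suppose $\alpha\beta\le1$. Then either $v_0v_1\ge0$, or $\min|v_j|\le\rho_1\max|v_j|$. Since $\rho_1\le h_1'\le1/\rho_1$, the derivative \eqref{eq:deriv} does not change sign. So the analytic function $\phi_0(\gamma\bv)=(v_0+v_1)\gamma+O(1)$ is strictly monotone, and $A=1$.

(ii) Now $\beta>1$, and $v_0,v_1$ are non-zero with rational ratio. Let $L$ be a common period of $e^{iv_0\gamma}$ and $e^{iv_1\gamma}$, and put $w=\pi/(3L)<|v_0|$. We apply Proposition \ref{prop:baire} to the integrals $(w,v_0-w,v_1)$ and the lengths $(0,\ell_1)$. The model function for these data is $G$.

\emph{Widening the gap.} Consider a multiple zero of $f$. If $\cos\beta x\ne0$ there, then
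\[
f''=-\alpha(\beta^2-1)\cos\beta x\quad\text{and}\quad\partial_\alpha f=\cos\beta x
\]
have opposite signs. The zero is double, and a small increase of $\alpha$ creates two sign changes. If $\cos\beta x=0$, then $f=f''=0$ at this point for all $\alpha$, while
\[
f'''=\alpha\beta(\beta^2-1)\sin\beta x\quad\text{and}\quad\partial_\alpha f'=-\beta\sin\beta x
\]
have opposite signs. The zero is triple, and a small increase of $\alpha$ creates three sign changes. Simple zeros persist, so we may take $d_2=d^+(G)$.

\emph{Opening a second gap.} Increase the zero length slightly, and let $1-\epsilon$ be the corresponding value of $\rho$. By \eqref{eq:Z} the model function becomes $G+\epsilon\Xi$, where, for real $\gamma$,
\[
\Xi(\gamma)=\sin(w\gamma)\,\Im\bigl(e^{-iw\gamma}Z_0(\gamma\bv)\bigr)
\]
and $Z_0$ belongs to the one-gap data. This function has period $6L$.

Let $\gamma_*$ be a multiple real zero of $G$, so that $G(\gamma_*+x)\sim cx^e$ with $c\neq0$ and $e\in\{2,3\}$. Then $Z_0(\gamma_*\bv)=i\zeta$ with $\zeta$ real and non-zero, and
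\[
\Xi(\gamma_*+jL)=\tfrac12\zeta\sin(2w\gamma_*+2\pi j/3).
\]
This takes both signs, so we can choose $j$ with $c\,\Xi(\gamma_*+jL)>0$. After rescaling by $\epsilon^{1/e}$, the $e$ zeros of $G+\epsilon\Xi$ near $\gamma_*+jL$ converge to the roots of $cx^e+\Xi(\gamma_*+jL)$. Two of these roots are non-real. Elsewhere the number of real zeros, with multiplicity, cannot increase for small $\epsilon$. At least two real zeros are thus lost in each period $6L$, and we may take
\[
d_1=d^+(G)-\frac1{3L}<d_2 .
\]
Proposition \ref{prop:baire} now gives the required potential.
\end{proof}

\section{Technicalities}\label{sec:tech}

\subsection{Estimates for the tails}\label{sec:tails}

\begin{proof}[Proof of Lemma \ref{lem:tail}]
Write $E$ in the form \eqref{eq:product}, with $|c|\le\delta^2$ and zeros $z_j=x_j+iy_j$. Put
\[
n(t,\varrho)=\#\{j:|z_j-t|\le\varrho\},\qquad H(t)=|c|+\sum_j\frac{|y_j|}{|t-z_j|^2}.
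\]
Let $\mathcal B$ be the set of $t\ge0$ for which $H(t)>\delta$, or $n(t,\varrho)>\delta\varrho$ for some $\varrho>0$.

\emph{The size of $\mathcal B$.} By Lemma \ref{lem:strip}, at most $8\delta^2R/\pi$ zeros have $|x_j|\le2R$. Each term of the sum in $H$ has integral at most $\pi$ over $\R$. Therefore
\[
\frac1R\int_0^RH(t)\,dt\le9\delta^2+4\sum_{|z_j|>2R}\frac{|y_j|}{|z_j|^2}=9\delta^2+o(1),
\]
and $\{H>\delta\}$ has upper density at most $9\delta$.

For $t\in[0,R]$ and $\varrho>R$, Lemma \ref{lem:strip} gives $n(t,\varrho)\le8\delta^2\varrho/\pi\le\delta\varrho$. For $\varrho\le R$ only the zeros with $|x_j|\le2R$ matter. Apply the Hardy--Littlewood maximal inequality to the measure $\sum_{|x_j|\le2R}\delta_{x_j}$. It shows that the second condition defining $\mathcal B$ holds on a subset of $[0,R]$ of measure at most $C\delta R$.

\emph{Proof of (i).} Let $t\notin\mathcal B$. Then $|t-z_j|\ge1/\delta$ for all $j$. So for $z\in U_t$ both $|z-z_j|$ and $|z-\bar z_j|$ are at least $|t-z_j|/2$. Since $E(-z)=\overline{E(\bar z)}$, a branch of $\log E$ on $U_t$ defines $r$ and $\chi$ with the stated symmetries. From \eqref{eq:product},
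\[
\chi'(z)=c+\sum_j\frac{y_j}{(z-z_j)(z-\bar z_j)},
\]
whence $|\chi'|\le4H(t)\le4\delta$.

\emph{Proof of (ii).} The same comparison of distances gives $H(t')\le4\delta$ and $n(t',\varrho)\le2\delta\varrho$ for all $\varrho$. By Jensen's formula the mean of $\log|E|$ over the circle is at most $\log|E(t')|+2\delta\varrho$. It remains to estimate the mean of $\log^+|E(-z)/E(z)|$. On the circle,
\[
\log^+\Bigl|\frac{E(-z)}{E(z)}\Bigr|\le2|c|\varrho+\sum_j\log^+\Bigl|\frac{z-\bar z_j}{z-z_j}\Bigr| .
\]
Note that $|z-\bar z_j|^2=|z-z_j|^2+4y_j\Im z$. If $|t'-z_j|\ge2\varrho$, the $j$th term is therefore at most
\[
\frac{2\varrho|y_j|}{|z-z_j|^2}\le\frac{8\varrho|y_j|}{|t'-z_j|^2}.
\]
If $|t'-z_j|<2\varrho$, it is at most $\log(3\varrho/|z-z_j|)$, whose mean over the circle is at most $\log3$. The required mean is thus at most
\[
8\varrho H(t')+n(t',2\varrho)\log3\le37\delta\varrho . \qedhere
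\]
\end{proof}

\subsection{The category argument}\label{sec:baire}

\begin{proof}[Proof of Proposition \ref{prop:baire}]
Fix consecutive closed unit intervals $I_0,\dots,I_n$ at distances $\ell_1,\dots,\ell_n$ from one another. Let $\mathcal X$ be the set of sums $V=\sum V_j$, where $V_j\in C^\infty(\R)$ is supported in $I_j$, $V_j/v_j\ge0$ and $\int V_j=v_j$. With the $C^\infty$ topology, $\mathcal X$ is a complete metrisable space.

Let $\mathcal X_0$ consist of those $V\in\mathcal X$ which do not vanish in the interior of any $I_j$. Taking convex combinations with one fixed element of $\mathcal X_0$ shows that $\mathcal X_0$ is dense. For $m\ge1$ define
\begin{align*}
\mathcal U_m&=\bigl\{V\in\mathcal X:\ |\{V=0\}\cap\textstyle\bigcup I_j|<1/m\bigr\},\\
\mathcal U_m'&=\bigl\{V\in\mathcal X:\ \NN^+(D_V,[0,R])<(d_1+1/m)R\ \text{ for some }R>m\bigr\},\\
\mathcal U_m''&=\bigl\{V\in\mathcal X:\ \NN^-(D_V,[0,R])>(d_2-1/m)R\ \text{ for some }R>m\bigr\}.
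\end{align*}
The set $\mathcal U_m$ is open, because the measure of the zero set is upper semicontinuous under uniform convergence, and it contains $\mathcal X_0$. The other two sets are open by the semicontinuity of $\NN^\pm$, since $D_V$ depends continuously on $V\in L^1$.

Let $V\in\mathcal X_0$ and let $\bl'\ge\bl$ be close to $\bl$. For each $j\ge1$ compress $V_j$ affinely towards the right end of $I_j$, shortening its support by $\ell_j'-\ell_j$ and preserving its integral. This gives an element of $\mathcal X$ with data $(\bv,\bl')$, which tends to $V$ as $\bl'\to\bl$. For the vectors $\bl'$ in the hypothesis it lies in $\mathcal U_m'$, by Lemma \ref{lem:core} and Proposition \ref{prop:hull}. So $\mathcal U_m'$ is dense. The same argument with $\bl''$ shows that $\mathcal U_m''$ is dense.

By Baire's theorem some $V$ belongs to all of these sets. It has data $(\bv,\bl)$ and the stated lower and upper limits.
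\end{proof}

\end{document}
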